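\documentclass{article}

\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Ray}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fq}{\mathfrak q}
\newcommand{\pd}{\mathsf p}
\newcommand{\Mm}{\mathsf M}
\newcommand{\Lin}{\mathcal L}
\newcommand{\Ker}{\mathcal K}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\eps}{\varepsilon}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{hypothesis}{Hypothesis}

\title{Randomly initialized two-layer neural networks find the ground state of Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

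\begin{document}

\maketitle

\begin{abstract}
We prove that stochastic gradient descent on the Rayleigh quotient of a two-layer neural network converges to the ground-state energy of a Schr\"odinger operator. The width is finite, both layers are trained from a Gaussian initialization, and no noise is added. Nothing is assumed about the initial energy, the spectral gaps or the convergence of the iterates. With high probability, the method matches the energy of any trial function up to $\eps$, at a cost polynomial in $1/\eps$ and in the kernel norm of that function.

For bounded potentials on the $d$-dimensional cube the cost is $d^{O(1/\eps)}$, and the order of this exponent is optimal. Convergence also holds for the many-electron Coulomb Hamiltonian with antisymmetric networks. Finally, the constrained Wasserstein flow of Dus and Ehrlacher, started from independent centered neurons, selects the ground state with probability tending to one as the width grows.

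The main tool is a monotonicity formula for the linearized dynamics. It shows that a small perturbation made at any time can be absorbed into the initial condition, so that random initialization escapes saddle points in polynomial time.
\end{abstract}

\section{Introduction}

This work concerns the optimization step in the neural-network approximation of ground states. Given a Schr\"odinger operator $-\Delta+W$, one draws the parameters of a network at random and runs a stochastic gradient method on the Rayleigh quotient
\begin{equation}\label{eq:rayleigh}
\Ray(u):=\frac{\int_\Omega |\nabla u|^2+Wu^2}{\int_\Omega u^2}.
\end{equation}
This principle underlies the Deep Ritz method \cite{EY} and neural wave functions \cite{CT,Pfau,HSN}. Lu and Lu \cite{LL} bounded the error of a global minimizer of the empirical quotient. Whether training reaches a state of low energy is a separate question. It is harder than for linear source problems because $\Ray$ is not convex in $u$: every excited state is a critical point.

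Dus and Ehrlacher \cite{DE} studied this question on the unit cube through a constrained Wasserstein gradient flow. Under a support condition on the initial measure, they showed that if the flow converges, then its limit represents an eigenfunction. An assumption of convergence also appears in the unconstrained theory \cite{CB,PPP}. Here it is a real restriction, since the limit would be a $C^\infty$ eigenfunction, and none exists when $W$ is nowhere smooth. The questions left open in \cite{DE} are convergence, selection of the ground state, the analysis of a stochastic algorithm of finite width, and the extension to less regular potentials in high dimension. The many-electron Coulomb problem is the long-term goal.

Other approaches give partial answers. For variational Monte Carlo, convergence to stationary points is proved in \cite{ADGL}; see \cite{GN} for the effect of heavy tails. Convergence to the ground state is known for idealized iterations in function space \cite{Zh}. Closest to our setting, Kol-Namer and Goldstein \cite{KG} study finite spin systems in the neural tangent kernel limit \cite{JGH,COB}. They show that only the ground state is stable. Their rates require either that the overlap with the ground state stay away from zero, or that the ground state be nearly an eigenvector of the kernel. Scaling laws in the same regime are studied in \cite{Lo}. With a frozen kernel, the method is a preconditioned eigensolver, for which the rates of \cite{KN,AKSV} need a good starting vector. For general objectives, random initialization avoids strict saddles asymptotically \cite{Lee}, but this can take exponential time \cite{Du}. The polynomial bounds of \cite{Jin,LJ} rely on noise.

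The first result of this paper, Theorem~\ref{th:main}, is a global convergence theorem with polynomial complexity for a fully discrete algorithm. It allows singular potentials, unbounded domains and symmetry constraints. In particular it applies to molecules (Corollary~\ref{cor:molecules}). To our knowledge, it is the first proof that gradient training of a finite neural network reaches the ground-state energy without an assumption on the starting energy or on the trajectory.

The second result, Theorem~\ref{th:cube}, determines the dependence on the dimension for bounded potentials on the cube. At fixed accuracy $\eps$ the cost is polynomial in $d$, with an exponent of order $1/\eps$. No Barron regularity is needed. A lower bound on the width shows that this order cannot be improved.

The third result, Theorem~\ref{th:flow}, concerns the exact flow of \cite{DE}. We prove ground-state selection for every bounded potential when the initial measure is a normalized random network.

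The proof of Theorem~\ref{th:main} rests on one observation. Along the adjoint of the linearized Rayleigh dynamics, the derivative of a certain quadratic form is bounded below by a perfect square; see \eqref{eq:square}. This is a logarithmic convexity property in the spirit of \cite{AN}. It gives the linearized recursion a right inverse of polynomial norm, however many saddle points the trajectory visits. Such right inverses are the basis of numerical shadowing \cite{CP,WHB}. We use ours to compare the law of the algorithm with that of a perturbed algorithm, to which the two-trajectory argument of \cite{Jin} applies.

Section~\ref{sec:prelim} describes the problem and the algorithm, and Section~\ref{sec:main} states the results. Theorem~\ref{th:main} is proved in Section~\ref{sec:proof}, its applications in Section~\ref{sec:appl}, and Theorem~\ref{th:flow} in Section~\ref{sec:flow}.

\medskip
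\underline{\textbf{Notation:}} We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, and $|\cdot|$ for Euclidean norms and the induced operator norms. The standard Gaussian measure on $\R^q$ is $\gamma_q$. Unless stated otherwise, $C$ is universal and $C(\iota)$ depends only on $\iota$.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Problem setting}

Let $\Omega\subset\R^d$ be open. Let $V$ be a closed subspace of the real space $H^1(\Omega)$, with the $H^1$ norm $\|\cdot\|_V$. Set
\[
\fa(u,v):=\int_\Omega\nabla u\cdot\nabla v+Wuv,
\qquad
\lambda_1:=\inf_{u\in V\setminus\{0\}}\Ray(u).
\]
We measure the error by $\Ray(u)-\lambda_1$. When $\lambda_1$ is an isolated eigenvalue, the spectral theorem shows that this quantity controls the squared $H^1$ distance from $u/\|u\|$ to the ground eigenspace.

\subsection{Two-layer neural networks}

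Let $(\varphi_\omega)_{\omega\in\R^q}$ be a family of features, typically $\varphi_{w,b}(x)=\sigma(w\cdot x+b)$. A network of width $m$ is
\[
u_\theta:=\frac1{\sqrt m}\sum_{i=1}^m a_i\varphi_{\omega_i},
\qquad
\theta=(a_i,\omega_i)_{1\le i\le m}\in\R^D,\quad D:=m(q+1).
\]

\begin{hypothesis}\label{hyp}
There are $\kappa\ge2$ and a positive probability density $\pd$ on $\Omega$ such that:
\begin{itemize}
\item[(i)] $\int_\Omega W^2\pd\le\kappa^2$, and $\int_\Omega|W|u^2\le\frac12\|\nabla u\|^2+\kappa\|u\|^2$ for all $u\in V$;
\item[(ii)] every $\varphi_\omega$ belongs to $V$, the map $(\omega,x)\mapsto\varphi_\omega(x)$ is smooth, and
\[
\bigl|\partial_\omega^j\bigl(\varphi_\omega(x),\nabla\varphi_\omega(x)\bigr)\bigr|
\le\kappa(1+|\omega|)\sqrt{\pd(x)},\qquad 0\le j\le3.
\]
\end{itemize}
\end{hypothesis}

Condition (i) implies
\begin{equation}\label{eq:coercive}
|\fa(u,v)|\le\kappa\|u\|_V\|v\|_V,\qquad
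\Ray(u)\ge-\kappa,\qquad
\|u\|_V^2\le(2\Ray(u)+2\kappa+1)\|u\|^2.
\end{equation}

\begin{definition}
The best energy among trial functions of kernel norm at most $S$ is
\[
\lambda(S):=\inf\Bigl\{\Ray(v):\ v=\int_{\R^q}g(\omega)\varphi_\omega\,d\gamma_q(\omega),\ \ \|v\|=1,\ \ \|g\|_{L^2(\gamma_q)}\le S\Bigr\}.
\]
\end{definition}

Each feature is the limit in $V$ of its averages over small balls of parameters. Hence $\lambda(S)\downarrow\lambda_1$ as $S\to\infty$ whenever the features span a dense subspace of $V$.

\subsection{The training algorithm}

Draw $\theta_0$ from $\gamma_D$. Independently of $\theta_0$, take $N$ batches $(x_{kj})_{1\le j\le n}$, $0\le k<N$, each made of $n$ independent points of density $\pd$. Different batches may depend on one another, so both fresh samples and a fixed training set are allowed. The empirical energy and mass are
\[
E_k(\theta):=\frac1{2n}\sum_{j=1}^n\frac{|\nabla u_\theta|^2+Wu_\theta^2}{\pd}(x_{kj}),
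\qquad
Q_k(\theta):=\frac1{2n}\sum_{j=1}^n\frac{u_\theta^2}{\pd}(x_{kj}).
\]
With a step size $h>0$, the algorithm is
\begin{equation}\label{eq:sgd}
\theta_{k+1}=\theta_k+hf_k(\theta_k),
\qquad
f_k:=-\nabla E_k+\frac{E_k}{Q_k}\nabla Q_k,
\end{equation}
where $f_k:=0$ on $\{Q_k=0\}$. This is a gradient step for the energy in which the empirical Rayleigh quotient serves as Lagrange multiplier. Equivalently, it is gradient descent on $E_k/Q_k$ with learning rate $hQ_k$. The scheme tested in \cite{DE} rescales the output layer after every step, whereas here the function is normalized only at the end.

\section{Main theoretical results}\label{sec:main}

\subsection{Global convergence in polynomial time}

\begin{theorem}[Global convergence]\label{th:main}
There are universal constants $S_0,c_1,c_2$ with the following property. Assume Hypothesis~\ref{hyp}, let $S\ge\max\{S_0,\kappa,d,q\}$ satisfy $\lambda(S)<\infty$, and choose
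\begin{equation}\label{eq:parameters}
S^{c_2}\le m\le e^S,\qquad S^{c_2}\le h^{-1}\le e^S,\qquad n\ge h^{-2},\qquad N=\lceil S^{c_1}/h\rceil.
\end{equation}
Then, with probability at least $1-1/S$, one has $u_{\theta_N}\ne0$ and
\[
\Ray(u_{\theta_N})\le\lambda(S)+\frac1S.
\]
In particular, if the features span a dense subspace of $V$, then $\Ray(u_{\theta_N})\to\lambda_1$ in probability as $S\to\infty$.
\end{theorem}

With the smallest values of $m$, $h^{-1}$ and $n$ allowed by \eqref{eq:parameters}, the whole run needs at most $S^C$ arithmetic operations and evaluations of $W$, $\pd$, the features and their derivatives.

\subsection{Dependence on the dimension}

Let $\Omega=(0,1)^d$, $V=H^1(\Omega)$ and $\pd=1$, which gives the Neumann problem. Take
\[
\varphi_{w,b}(x)=\sigma\bigl(w\cdot x/\sqrt d+b\bigr),\qquad \sigma\in C_c^\infty(\R),\qquad\int_\R\sigma\ne0.
\]
The regularized hat activation of \cite{DE} is of this type.

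\begin{theorem}[Bounded potentials on the cube]\label{th:cube}
\begin{itemize}
\item[(i)] Let $M\ge1$, $0<\eps\le1$ and $S\ge C(\sigma,M,\eps)\,d^{CM^2/\eps}$. For every $W$ with $\|W\|_{L^\infty}\le M$, the algorithm \eqref{eq:sgd} with parameters \eqref{eq:parameters} satisfies $\Ray(u_{\theta_N})\le\lambda_1+\eps$ with probability at least $1-1/S$.
\item[(ii)] There is a universal $c>0$ such that, for $0<\eps\le c$ and $d\ge C(\sigma,\eps)$, some potential with $\|W\|_{L^\infty}\le1$ has the following property. If
$v=\sum_{i=1}^ma_i\sigma(w_i\cdot x+b_i)$
has unit $L^2$ norm, width $m\le d^{c/\eps}$, and all its parameters bounded by $e^{md}$, then $\Ray(v)>\lambda_1+\eps$.
\end{itemize}
\end{theorem}

\subsection{The many-electron problem}

Let $\Omega=\R^{3N_e}$, and consider $N_e$ electrons and finitely many nuclei with positions $X_l$ and charges $Z_l$:
\[
W(x)=\sum_{i<j}\frac1{|x_i-x_j|}-\sum_{i,l}\frac{Z_l}{|x_i-X_l|}.
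\]
Fix the spins, and let $\mathfrak S$ be the group that permutes electrons of equal spin. Let $V$ be the space of $\mathfrak S$-antisymmetric functions in $H^1(\Omega)$. Let $\pd$ be the standard Gaussian density and
\begin{equation}\label{eq:antisym}
\varphi_{w,b}(x)=e^{-|x|^2/2}\sum_{s\in\mathfrak S}\operatorname{sgn}(s)\,\sigma(w\cdot sx+b),
\end{equation}
where $\sigma=\cos$ or $\sigma\in C_c^\infty(\R)\setminus\{0\}$. For $\sigma=\cos$, the sum is computed from one determinant per spin.

\begin{corollary}[Molecules]\label{cor:molecules}
In this setting, $\Ray(u_{\theta_N})$ converges in probability to the exact fermionic ground-state energy $\lambda_1$ as $S\to\infty$.
\end{corollary}

\subsection{Ground-state selection by the constrained gradient curve}

We return to the cube, with $d\ge2$ and $W\in L^\infty$, and use the parametrization of \cite{DE}. Thus $\varphi_\omega(x)=\sigma(w\cdot x+b)$ for $\omega=(w,b)\in S^{d-1}\times\R$, where $\sigma$ is the regularized hat activation. It is smooth and supported in $[-2,2]$. The features vanish outside the interior of $B:=S^{d-1}\times[-\sqrt d-2,\sqrt d+2]$.

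For an empirical initial measure, the constrained gradient curve of \cite{DE} is $\frac1m\sum_i\delta_{(a_i(t),\omega_i(t))}$, where
\begin{equation}\label{eq:flow}
\dot a_i=-\psi_t(\omega_i),\qquad \dot\omega_i=-a_i\nabla_\omega\psi_t(\omega_i),\qquad
\psi_t(\omega)=\fa(u^m_t,\varphi_\omega)-\varsigma_t\,(u^m_t,\varphi_\omega).
\end{equation}
Here $u^m_t=\frac1m\sum_ia_i\varphi_{\omega_i}$, and $\varsigma_t$ is the multiplier that keeps $\|u^m_t\|=1$. The solution is global by \cite[Theorem~3]{DE}.

\begin{theorem}[Ground-state selection]\label{th:flow}
Let $g_i$ be standard Gaussian variables and $\omega_i(0)$ be uniform on $B$, all independent. Let $(a_i(0))_i$ be the positive multiple of $(g_i)_i$ for which $\|u_0^m\|=1$; it exists with probability tending to one. Then
\[
\lim_{t\to\infty}\Ray(u^m_t)\longrightarrow\lambda_1\qquad\text{in probability as }m\to\infty.
\]
\end{theorem}

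\begin{remark}
The support condition of \cite{DE} cannot by itself give this conclusion. Suppose that $W$ is symmetric in $(x_1,x_2)$, and that the initial measure is invariant under exchanging $w_1,w_2$ while changing the sign of $a$. This is compatible with that condition. By uniqueness, the represented function stays antisymmetric, hence orthogonal to the ground state.
\end{remark}

\section{Proof of global convergence}\label{sec:proof}

\subsection{Notation and typical initializations}

Set $T:=S^{c_1}$, $\zeta:=T^{-c_3}$ and $c_2:=3c_1c_3$, so that $h\le\zeta^3$ and $m\ge\zeta^{-3}$. Throughout this section,
\[
K\text{ denotes a quantity }S^C,\qquad P\text{ denotes a quantity }T^C.
\]
The universal exponents may change from line to line, but do not depend on $c_1$ or $c_3$. Only finitely many such quantities occur. We first choose $c_1$ so that $T$ exceeds every $K$. We then choose $c_3$ so that $\zeta^{-1/4}$ exceeds every $P$. Finally we take $S_0$ large. By \eqref{eq:parameters},
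\begin{equation}\label{eq:crude}
P\le\zeta^{-1}\le e^S,\qquad N+1\le e^{2S},\qquad D\le e^{2S},\qquad T\le Nh\le2T.
\end{equation}

For a reference point $\vartheta\in\R^D$, let $J:\R^D\to V$ be the derivative of $\theta\mapsto u_\theta$ at $\vartheta$. Define the linearized network, its energy and its mass by
\[
\bar u_\theta:=u_\vartheta+J(\theta-\vartheta),\qquad
\bar E(\theta):=\tfrac12\fa(\bar u_\theta,\bar u_\theta),\qquad
\bar Q(\theta):=\tfrac12\|\bar u_\theta\|^2.
\]
We also write $E_\infty(\theta):=\frac12\fa(u_\theta,u_\theta)$ and $Q_\infty(\theta):=\frac12\|u_\theta\|^2$. Given the batches, let $G$ be the closed set of points $\vartheta$ such that:
\begin{itemize}
\item[(G1)] $|\vartheta|\le e^S$, $\|J\|_{\R^D\to V}\le K_0$ and $K_0^{-1}\le\|u_\vartheta\|\le\|u_\vartheta\|_V\le K_0$;
\item[(G2)] some unit vector $\xi^\star$ satisfies $\|J\xi^\star\|\ge K_0^{-1}$ and $\Ray(J\xi^\star)\le\lambda(S)+\frac1{4S}$;
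\item[(G3)] for $k\in\{0,\dots,N-1,\infty\}$, the functions $E_k-\bar E$ and $Q_k-\bar Q$ have $C^3$ norm at most $\zeta$ on the ball $B(\vartheta,T^2)$.
\end{itemize}

\begin{lemma}[Typical initializations]\label{lem:good}
For a suitable $K_0=S^C$, one has $\mathbb P(\theta_0\in G)\ge1-\frac1{2S}$.
\end{lemma}

\begin{proof}
Take $\vartheta=\theta_0=(a_i,\omega_i)_i$. We discard six events, each of probability at most $1/(12S)$. For a function $u$, write $\bu:=\pd^{-1/2}(u,\nabla u)$, so that $\|u\|_V^2=\int|\bu|^2\pd$.

Since $\mathbb P(|(a_i,\omega_i)|>S)\le2^{(q+1)/2}e^{-S^2/4}$, we may assume $|(a_i,\omega_i)|\le S$ for all $i$. Then $|\vartheta|\le e^S$. Each term of $u_\theta$ depends on its own block of parameters. By Hypothesis~\ref{hyp} and Cauchy--Schwarz, the first derivative of $\theta\mapsto\bu_\theta(x)$ at $\vartheta$ is therefore bounded by $K$. Its second and third derivatives are bounded by $Pm^{-1/2}$ on $B(\vartheta,T^2)$. These bounds are uniform in $x$. Hence $\|J\|_{\R^D\to V}\le K$ and
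\begin{equation}\label{eq:remainder}
\|\theta\mapsto\bu_\theta(x)-\bar\bu_\theta(x)\|_{C^3(B(\vartheta,T^2))}\le Pm^{-1/2}.
\end{equation}

Set $Y:=(1+|W|)(1+|\bu_\vartheta|^2)$. Conditionally on any $\omega_i$ with $|\omega_i|\le S$, the vector $\bu_\vartheta(x)$ is centered Gaussian with second moment at most $K$. By Markov's inequality we may assume $\int Y^2\pd\le K$. In particular $\|u_\vartheta\|_V\le K$.

By \eqref{eq:remainder}, replacing $u_\theta$ by $\bar u_\theta$ changes the integrands of $E_k$ and $Q_k$ by at most $Pm^{-1/2}Y(x)$ in $C^3$ norm. The new integrands are quadratic polynomials in $\theta-\vartheta$. Their matrix coefficients have rank at most $d+1$, so all their coefficients have Euclidean or Frobenius norm at most $KY(x)$. Apply Chebyshev's inequality conditionally on $\vartheta$. All batch averages of these coefficients and of $Y$ are within $\zeta^{5/4}$ of their means, except with probability
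\[
\frac{NK}{n\zeta^{5/2}}\le Ph\zeta^{-5/2}\le P\zeta^{1/2}.
\]
The norms in (G3) are then at most $P(m^{-1/2}+\zeta^{5/4})\le\zeta$.

Choose $v$ and $g$ as in the definition of $\lambda(S)$, with $\Ray(v)\le\lambda(S)+1/(8S)$. Then $\|v\|_V\le K$. Let $\xi\in\R^D$ have $a_i$-components $m^{-1/2}g(\omega_i)\mathbf 1_{|\omega_i|\le S}$ and zero $\omega_i$-components. Then $\mathbb E|\xi|^2\le S^2$. The function $J\xi$ is an average of $m$ independent elements of $V$ with second moments at most $K$. By the Gaussian tail bound, its mean is within $e^{-S}$ of $v$. We may thus assume
\[
|\xi|\le K,\qquad\|J\xi-v\|_V\le Km^{-1/2}.
\]
This gives (G2) with $\xi^\star=\xi/|\xi|$.

Finally, $\xi$ and $J\xi$ depend only on the $\omega_i$. Given these, $(u_\vartheta,v)$ is centered Gaussian, with standard deviation
\[
\Bigl(\frac1m\sum_i(\varphi_{\omega_i},v)^2\Bigr)^{1/2}\ge\frac{(J\xi,v)}{|\xi|}\ge\frac1K.
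\]
We may therefore assume $\|u_\vartheta\|\ge|(u_\vartheta,v)|\ge1/K$.
\end{proof}

From now on the batches are fixed.

\subsection{A priori estimates}

For $z\in\R^D$ and $\be=(\be_0,\dots,\be_{N-1})\in(\R^D)^N$, let $\Theta(z,\be)=(\theta_0,\dots,\theta_N)$ be the path
\[
\theta_0=z,\qquad\theta_{k+1}=\theta_k+hf_k(\theta_k)+\be_k.
\]
Let $G_\zeta$ be the open $\zeta$-neighborhood of $G$. We call the path \emph{admissible} if $z\in G_\zeta$ and $|\be_k|<h\zeta$ for all $k$. For such a path, fix a reference point $\vartheta\in G$ with $|z-\vartheta|<\zeta$.

Define symmetric matrices by $\langle\mathsf A\xi,\xi\rangle=\fa(J\xi,J\xi)$ and $\langle\mathsf B\xi,\xi\rangle=\|J\xi\|^2$. Define the following functions of $\theta$:
\begin{gather*}
\nu:=\|\bar u_\theta\|,\qquad\rho:=\Ray(\bar u_\theta),\qquad\Mm:=\rho\,\mathsf B-\mathsf A,\\
\langle F,\xi\rangle:=\rho\,(\bar u_\theta,J\xi)-\fa(\bar u_\theta,J\xi),\qquad
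\langle\ell,\xi\rangle:=2\nu^{-2}(\bar u_\theta,J\xi).
\end{gather*}
Thus $F=-\nabla\bar E+(\bar E/\bar Q)\nabla\bar Q$ is the field of the linearized network. Denoting Jacobian matrices by a prime, we compute
\begin{equation}\label{eq:derivatives}
\nabla\rho=-2\nu^{-2}F,\qquad F'=\Mm-\ell F^{\top}.
\end{equation}
On the set $\mathcal U:=\{|\theta-\vartheta|<T^2,\ \nu>T^{-2}\}$, the functions $\rho,\Mm,F,\ell$ have $C^2$ norm at most $P$. By (G3),
\begin{equation}\label{eq:close}
\|f_k-F\|_{C^2(\mathcal U)}\le P\zeta,\qquad\sup_{\theta\in\mathcal U}|\Ray(u_\theta)-\rho(\theta)|\le P\zeta.
\end{equation}
A subscript $k$ on $\bar u,\nu,\rho,\Mm,F,\ell$ denotes the value at $\theta_k$.

\begin{lemma}[A priori estimates]\label{lem:apriori}
Along an admissible path,
\begin{equation}\label{eq:apriori}
|\theta_k-\vartheta|\le KT,\qquad\frac1{KT}\le\nu_k\le KT,\qquad|\rho_k|\le K,\qquad\|\bar u_k\|_V\le K\nu_k,
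\end{equation}
and
\begin{equation}\label{eq:step}
\theta_{k+1}=\theta_k+hF_k+O(Ph\zeta),\qquad
\rho_{k+1}=\rho_k-2h\frac{|F_k|^2}{\nu_k^2}+O(Ph\zeta).
\end{equation}
\end{lemma}

\begin{proof}
By (G1), $1/K\le\nu_0\le K$ and $\rho_0\le K$. Suppose inductively that $|\theta_k-\vartheta|\le T^2/2$ and $\nu_k\ge2T^{-2}$ for $k<l$. The steps from these points have length at most $Ph$, so the polygon $\theta_0,\dots,\theta_l$ lies in $\mathcal U$. Equations \eqref{eq:derivatives}, \eqref{eq:close} and Taylor's formula give \eqref{eq:step} for $k<l$. Hence $\rho_k\le\rho_0+1$ for $k\le l$, and \eqref{eq:coercive} gives the last two bounds in \eqref{eq:apriori}.

For $j,k\le l$, we have $J(\theta_k-\theta_j)=\bar u_k-\bar u_j$ and $\fa(\bar u_k,\bar u_k)=\rho_k\nu_k^2$. Therefore
\[
|\langle F_k,\theta_k-\theta_j\rangle|=|\fa(\bar u_k,\bar u_j)-\rho_k(\bar u_k,\bar u_j)|\le K\nu_k\nu_j.
\]
Let $\nu_+$ and $\nu_-$ be the largest and smallest of $\nu_0,\dots,\nu_l$. Summing the increments of $|\theta_k-\theta_j|^2$ over the indices between $j$ and $i$ gives
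\begin{equation}\label{eq:distance}
|\theta_i-\theta_j|^2\le KT\nu_+\nu_j+P\zeta\le KT\nu_+\nu_j\qquad(i,j\le l).
\end{equation}
Take $\nu_i=\nu_+$ and $\nu_j=\nu_-$. Since $\nu$ is $K_0$-Lipschitz, we get $(\nu_+-\nu_-)^2\le KT\nu_+\nu_-$, and so $\nu_+/\nu_-\le KT$. This proves the bounds on $\nu_k$. Then \eqref{eq:distance} with $j=0$ gives $|\theta_k-\vartheta|\le KT$. The constants do not depend on $l$, and $T\ge2K$, so the induction continues.
\end{proof}

\subsection{The monotonicity formula}

The linearization of the recursion along a path is the map
\[
\Lin:(\R^D)^{N+1}\to(\R^D)^N,\qquad(\Lin\xi)_k:=\xi_{k+1}-\xi_k-hf_k'(\theta_k)\xi_k.
\]
The solution of $\Lin\xi=\be$ with $\xi_0=0$ can be exponentially large in $T$. The next proposition shows that another choice of $\xi_0$ always keeps it polynomially bounded.

\begin{proposition}[Polynomial right inverse]\label{prop:inverse}
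Along every admissible path, $|p|\le PN\,|\Lin^*p|$ for all $p\in(\R^D)^N$.
\end{proposition}

\begin{proof}
Put $y:=\Lin^*p$ and $p_{-1}=p_N:=0$. Set
\[
\bar p:=\max_k|p_k|,\qquad\delta_k:=|y_k|+h\zeta\bar p,\qquad\Delta:=\sum_{k=0}^N\delta_k,\qquad\beta_k:=\langle\ell_k,p_k\rangle.
\]
Note that $\delta_k\le4\bar p$ and $h^2\bar p\le\delta_k$. By \eqref{eq:derivatives} and \eqref{eq:close}, the definition of $y$ reads
\begin{equation}\label{eq:adjoint}
p_{k-1}=p_k+h(\Mm_kp_k-\beta_kF_k)+O(P\delta_k),\qquad0\le k\le N.
\end{equation}
For $1\le k\le N$, equations \eqref{eq:derivatives} and \eqref{eq:step} give
\begin{align*}
F_{k-1}&=F_k-h\bigl(\Mm_kF_k-|F_k|^2\ell_k\bigr)+O(Ph\zeta),\\
\Mm_{k-1}&=\Mm_k+2h\nu_k^{-2}|F_k|^2\,\mathsf B+O(Ph\zeta).
\end{align*}

\medskip
\noindent\emph{Step 1: a conserved quantity.}
Let $t_k:=\langle p_k,F_k\rangle$. Since $\Mm_k$ is symmetric, the terms of order $h$ cancel:
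\[
t_{k-1}-t_k=h\langle\Mm_kp_k-\beta_kF_k,F_k\rangle-h\langle p_k,\Mm_kF_k-|F_k|^2\ell_k\rangle+O(P\delta_k)=O(P\delta_k).
\]
As $t_N=0$, we obtain $|t_k|\le P\Delta$.

\medskip
\noindent\emph{Step 2: a monotone quantity.}
Let $s_k:=\langle p_k,\Mm_kp_k\rangle$. Cauchy--Schwarz in $L^2(\Omega)$ gives
\[
\beta_k^2=4\nu_k^{-4}(\bar u_k,Jp_k)^2\le4\nu_k^{-2}\langle p_k,\mathsf Bp_k\rangle.
\]
Consequently,
\begin{align}
s_{k-1}-s_k&=2h\Bigl(|\Mm_kp_k|^2-\beta_k\langle\Mm_kp_k,F_k\rangle+\nu_k^{-2}|F_k|^2\langle p_k,\mathsf Bp_k\rangle\Bigr)+O(P\bar p\,\delta_k)\nonumber\\
&\ge2h\Bigl|\Mm_kp_k-\frac{\beta_k}2F_k\Bigr|^2-P\bar p\,\delta_k.\label{eq:square}
\end{align}
Equation \eqref{eq:adjoint} with $k=0$ gives $|p_0|\le P\delta_0$, hence $s_0\le P\bar p\,\delta_0$. Summing \eqref{eq:square}, we find $s_k\le P\bar p\,\Delta$ for every $k$.

\medskip
\noindent\emph{Step 3: conclusion.}
By \eqref{eq:adjoint} and the two previous steps,
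\[
|p_{k-1}|^2-|p_k|^2=2h(s_k-\beta_kt_k)+O(P\bar p\,\delta_k)\le P\bar p\,(h\Delta+\delta_k).
\]
Summing down from $p_N=0$ gives $\bar p^2\le P\bar p\,\Delta$. Hence $\bar p\le P\sum_k|y_k|+P\zeta\bar p$. The last term is absorbed, and $|p|\le\sqrt N\,\bar p\le PN|y|$.
\end{proof}

\subsection{Absorbing a perturbation into the initial condition}

Set $r:=e^{-20S}$, which is smaller than $h\zeta$.

\begin{proposition}[Shadowing with control of the measure]\label{prop:shadow}
For every $\be$ with $|\be|\le r$, there is a continuous injection $\Gamma_\be:G\to G_\zeta$ such that
\[
|\Theta(\Gamma_\be(z),\be)-\Theta(z,0)|<\zeta\qquad\text{for all }z\in G,
\]
and $\gamma_D(\Gamma_\be(A))\ge\frac12\gamma_D(A)$ for all Borel sets $A\subset G$.
\end{proposition}

\begin{proof}
The inverse of $\Theta$ is
\[
\Psi(\theta_0,\dots,\theta_N):=\bigl(\theta_0,\ (\theta_{k+1}-\theta_k-hf_k(\theta_k))_{k<N}\bigr).
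\]
It is smooth near every admissible path, and its Jacobian matrix is triangular with unit diagonal. Thus the admissible paths form an open set, which $\Psi$ maps diffeomorphically onto $G_\zeta\times B(0,h\zeta)^N$, preserving Lebesgue measure.

On this open set consider the vector field
\[
\Xi:=\Lin^*(\Lin\Lin^*)^{-1}\be,
\]
where $\Lin$ is evaluated along the path. We have $|\Lin|\le3$. The derivative of $\Lin$ with respect to the path has norm at most $Ph\le1$. Proposition~\ref{prop:inverse} and \eqref{eq:crude} give $|(\Lin\Lin^*)^{-1}|\le e^{6S}$. Differentiating the formula for $\Xi$, we obtain
\[
|\Xi|+|\Xi'|\le e^{13S}r=e^{-7S},\qquad|\operatorname{div}\Xi|\le D(N+1)e^{-7S}\le e^{-3S}.
\]

The derivative of the second component of $\Psi$ is $\Lin$, and $\Lin\Xi=\be$. In the coordinates $\Psi$, the field is therefore $(\Xi_0,\be)$. Its integral curve from $(z,0)$, with $z\in G$, has the form $(z(s),s\be)$, where $|z(s)-z|\le se^{-7S}$. It stays in a compact subset of $G_\zeta\times B(0,h\zeta)^N$, and so exists up to $s=1$. Define $\Gamma_\be(z):=z(1)$. The bound on $|\Xi|$ gives the first assertion.

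Divergence is invariant under volume-preserving changes of coordinates, and the second component of $(\Xi_0,\be)$ is constant. Hence $\operatorname{div}_z\Xi_0=\operatorname{div}\Xi$. By Liouville's formula, $\Gamma_\be$ is the restriction of a diffeomorphism whose Jacobian determinant on $G$ is at least $\exp(-e^{-3S})$. Since $|z|\le e^S$, the Gaussian density at $\Gamma_\be(z)$ is at least $\exp(-2e^{-6S})$ times its value at $z$. The second assertion follows.
\end{proof}

\subsection{Escape from plateaus}

Let $L\ge1$ and $\eta>0$. A \emph{window} is an interval $\{k_0,\dots,k_1\}\subset\{1,\dots,N\}$ with $k_1-k_0=\lceil L/h\rceil$. A path \emph{stalls} on this window if
\[
\Ray(u_{\theta_{k_0}})\ge\lambda(S)+\frac1{2S}\qquad\text{and}\qquad\Ray(u_{\theta_{k_0}})-\Ray(u_{\theta_{k_1}})\le\eta.
\]
For $y\in\R^D$, let $\be(y)$ be the perturbation equal to $y$ at index $k_0-1$ and to zero elsewhere.

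\begin{lemma}[Stalling is unstable]\label{lem:escape}
One can choose $L$ and $\eta$, with $L,\eta^{-1}\le K$, so that the following holds for every window and every $z\in G_\zeta$. If $y$ is uniform in $B(0,r)$, then $\Theta(z,\be(y))$ stalls with probability at most $e^{-14S}$.
\end{lemma}

\begin{proof}
Set $\chi:=(5SK_0^2)^{-1}$, $L:=300S/\chi$ and $\alpha:=2\sqrt{L\eta}$. The quantities $K$ in the estimates below do not depend on $\eta$. We fix $\eta=S^{-C}$ so small that $KL\alpha\le\chi/4$ for all of them.

Fix a reference point for $z$, and let $\xi^\star$ be given by (G2). Suppose that two distinct points $y,\tilde y\in B(0,r)$ give stalling paths $(\theta_k)$ and $(\tilde\theta_k)$, and that $y-\tilde y$ is parallel to $\xi^\star$. We will show that $|y-\tilde y|\le e^{-36S}$.

By \eqref{eq:close} and \eqref{eq:step}, $\sum_{k_0\le k<k_1}h|F_k|^2/\nu_k^2\le\eta$. Cauchy--Schwarz then gives
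\[
\sum_{k_0\le k<k_1}\frac{|\theta_{k+1}-\theta_k|}{\nu_k}\le\sqrt{2L\eta}+P\zeta\le\alpha.
\]
Write $\nu_*:=\nu_{k_0}$ and $\Mm_*:=\Mm_{k_0}$. Since $\nu$ is $K_0$-Lipschitz, $\nu_k\le e^{K_0\alpha}\nu_*\le2\nu_*$ on the window. The path thus stays within $2\alpha\nu_*$ of $\theta_{k_0}$. Moreover, some index in the window has $|F_k|\le\nu_k\sqrt{\eta/L}\le\alpha\nu_*$. The same argument applies to the second path, and $\theta_{k_0}-\tilde\theta_{k_0}=y-\tilde y$. So on the window both paths lie in the ball $\mathcal B:=B(\theta_{k_0},3\alpha\nu_*)$.

On $\mathcal B$ we have $\nu\ge\nu_*/2$ and $\|\bar u_\theta\|_V\le K\nu_*$. Hence $\mathcal B\subset\mathcal U$, and on $\mathcal B$
\[
|\rho|\le K,\qquad|F|\le K\nu_*,\qquad|\ell|+|\nabla\rho|\le K/\nu_*,\qquad|F'|\le K.
\]
The mean value theorem now gives $|\Mm-\Mm_*|\le K\alpha$ and $|F|\le K\alpha\nu_*$ on $\mathcal B$. By \eqref{eq:derivatives} and \eqref{eq:close}, $|f_k'-\Mm_*|\le K\alpha$ there. The difference $\xi_k:=\theta_k-\tilde\theta_k$ therefore satisfies
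\begin{equation}\label{eq:difference}
\xi_{k+1}=(I+h\Mm_*)\xi_k+O(Kh\alpha|\xi_k|),\qquad k_0\le k<k_1.
\end{equation}

Let $\tau_k:=\langle\xi_k,\Mm_*\xi_k\rangle/|\xi_k|^2$. By (G2) and the definition of stalling,
\[
\tau_{k_0}=\bigl(\rho_{k_0}-\Ray(J\xi^\star)\bigr)\|J\xi^\star\|^2\ge\chi.
\]
Since $h|\Mm_*|\le1/2$, multiplication by $I+h\Mm_*$ reweights the spectral measure of a vector by an increasing function. It therefore does not decrease this quotient. Thus $\tau_{k+1}\ge\tau_k-Kh\alpha$, and $\tau_k\ge\chi/2$ on the whole window. Taking the inner product of \eqref{eq:difference} with $\xi_k$ yields $|\xi_{k+1}|\ge(1+h\chi/4)|\xi_k|$. It follows that
\[
|y-\tilde y|\le e^{-\chi L/8}\operatorname{diam}\mathcal B\le e^{-36S}.
\]
So every line parallel to $\xi^\star$ meets the set of stalling values of $y$ in a set of length at most $e^{-36S}$. This set occupies a fraction at most $De^{-36S}/r\le e^{-14S}$ of $B(0,r)$.
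\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $z\in G$, the algorithm follows the admissible path $\Theta(z,0)$. In particular $u_{\theta_N}\neq0$, by Lemma~\ref{lem:apriori} and (G3). Let $A$ be the set of $z\in G$ for which $\Ray(u_{\theta_N})>\lambda(S)+1/S$.

Place as many consecutive windows as possible in $\{1,\dots,N\}$, each starting where the previous one ends. Their number is between $T/(4L)$ and $T$. The energy is bounded by $K$ in absolute value, so on at least one window it drops by at most $4LK/T\le\eta/2$. For a window $I$, let $A_I$ be the set of $z\in A$ for which this happens on $I$.

By \eqref{eq:close} and \eqref{eq:step}, the energy along a path issued from $A$ stays above $\lambda(S)+3/(4S)$. Moving the path by $\zeta$ changes its energies by at most $P\zeta$. Proposition~\ref{prop:shadow} therefore gives, for every $y\in B(0,r)$,
\[
\Gamma_{\be(y)}(A_I)\subset\{z\in G_\zeta:\ \Theta(z,\be(y))\text{ stalls on }I\}.
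\]
Take Gaussian measures and average over $y$. Fubini's theorem and Lemma~\ref{lem:escape} give $\gamma_D(A_I)\le2e^{-14S}$. Hence $\gamma_D(A)\le2Te^{-14S}\le1/(2S)$. This holds for every choice of batches, and Lemma~\ref{lem:good} completes the proof.
\end{proof}

\section{Proof of the applications}\label{sec:appl}

On the cube we use the $L^2$-normalized functions $\phi_k\propto\prod_i\cos(\pi k_ix_i)$, $k\in\mathbb N^d$. They form an orthogonal basis of both $L^2(\Omega)$ and $H^1(\Omega)$.

\subsection{The upper bound on the cube}

\begin{proof}[Proof of Theorem~\ref{th:cube}(i)]
Hypothesis~\ref{hyp} holds with $\kappa=C(\sigma)+M$ and $q=d+1$. By Theorem~\ref{th:main}, it suffices to construct a trial function with energy at most $\lambda_1+\eps/2$ and kernel norm at most $C(\sigma,l)d^{Cl}$, where $l:=\lceil80M^2/\eps\rceil$.

\medskip
\noindent\emph{Step 1: frequency truncation.}
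Let $u$ be a normalized ground state, and let $u_l$ be its projection on the modes with $|k|^2\le l$. Since $|\lambda_1|\le M$, we have $\|\Delta u\|\le2M$. Hence $\|u-u_l\|\le M/l$ and $\|\nabla(u-u_l)\|\le M/\sqrt l$. If $\|v-u_l\|_V\le2/l$, then $\|v\|\ge1/2$ and
\[
(\Ray(v)-\lambda_1)\|v\|^2=\fa(v-u,v-u)-\lambda_1\|v-u\|^2\le\frac{9M^2}l+\frac{18M^3}{l^2}\le\frac\eps8.
\]
Any such $v$ has the required energy.

\medskip
\noindent\emph{Step 2: a polynomial of degree independent of $d$.}
Let $|k|^2\le l$ and $I:=\{i:k_i\neq0\}$, so that $|I|\le\sum_ik_i\le l$. The function $\phi_k$ is $2^{|I|/2}$ times the average of $\cos(\pi\sum_i\pm k_ix_i)$ over all signs. Replace the cosine by its Taylor polynomial of degree $s=Cl$. For $C$ large, the $H^1$ error is at most $4^{-l}$.

Next subtract the average in $x_i$, successively for each $i\in I$. This operation fixes $\phi_k$ and does not increase the degree. It is an orthogonal projection in $H^1$, and it makes the errors attached to different sets $I$ orthogonal. Each $I$ carries at most $2^l$ of the modes, so the total squared error is at most $2^l16^{-l}$. There are at most $(d+1)^l$ modes. We obtain a polynomial $p=\sum_\alpha p_\alpha x^\alpha$ of degree at most $s$ with
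\[
\|p-u_l\|_V\le1/l,\qquad\sum_\alpha|p_\alpha|\le C(l)d^l.
\]

\medskip
\noindent\emph{Step 3: monomials.}
Let $x^\alpha$ have degree $j\le s$. Since $\int\sigma\ne0$, there is a polynomial $\pi_j$ such that $\int\sigma(t+b)\pi_j(b)\,db=t^j/j!$. For $R\ge C(\sigma)$, set
\[
\sigma_j(t):=\int_{-R}^R\sigma(t+b)\pi_j(b)\,db,\qquad
g_\alpha(w,b):=d^{j/2}\mathrm{He}_\alpha(w)\sqrt{2\pi}\,e^{b^2/2}\pi_j(b)\mathbf 1_{|b|\le R},
\]
where $\mathrm{He}_\alpha$ is the Hermite polynomial of multi-index $\alpha$. Gaussian integration by parts gives
\[
v_\alpha(x):=\int g_\alpha(w,b)\,\varphi_{w,b}(x)\,d\gamma_{d+1}=x^\alpha\int\sigma_j^{(j)}\bigl(w\cdot x/\sqrt d\bigr)\,d\gamma_d(w).
\]
The function $\sigma_j^{(j)}$ equals one on $[-R/2,R/2]$ and has $C^1$ norm at most $C(\sigma,l)R^s$. The variable $w\cdot x/\sqrt d$ has variance at most one. Therefore
\[
\|v_\alpha-x^\alpha\|_V\le C(\sigma,l)e^{-R^2/20},\qquad\|g_\alpha\|_{L^2(\gamma_{d+1})}\le C(\sigma,l)d^{s/2}e^{R^2/2}.
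\]
Choose $e^{R^2/20}=C(\sigma,l)d^l$ with a large constant. Then $v:=\sum_\alpha p_\alpha v_\alpha$ satisfies $\|v-p\|_V\le1/l$. The kernel norm of $v/\|v\|$ is at most $C(\sigma,l)d^{11l+s/2}$.
\end{proof}

\subsection{The lower bound on the cube}

\begin{proof}[Proof of Theorem~\ref{th:cube}(ii)]
Take $c=10^{-6}$ and $j:=\lfloor10^{-5}/\eps\rfloor$, so that $j\ge10$ and $j/4\ge c/\eps$. For $I\subset\{1,\dots,d\}$ with $|I|=j$, let $\phi_I:=\prod_{i\in I}\sqrt2\cos(\pi x_i)$. With independent random signs $s_I$, set
\[
f:=\binom dj^{-1/2}\sum_Is_I\phi_I,\qquad W:=\operatorname{sign}f.
\]
Then $\|f\|=1$, $-\Delta f=\pi^2jf$, and
\[
\mathbb E\|f\|_{L^4}^4\le3\binom dj^{-2}\sum_{I,I'}(3/2)^{|I\cap I'|}\longrightarrow3\qquad(d\to\infty).
\]
By the inequalities of Markov and H\"older, $\|f\|_{L^1}\ge\|f\|_{L^4}^{-2}\ge1/3$ with probability at least $1/2$ when $d$ is large.

Assume that this holds. Let $\|v\|=1$ and $\Ray(v)\le\lambda_1+\eps$, and choose the sign of $v$ so that $\int v\ge0$. Put $t:=\|v-\int v\|$. Since $\lambda_1\le\int W$,
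\[
\pi^2t^2\le\|\nabla v\|^2\le\eps+\int W(1-v^2)\le\eps+\|1-v\|\,\|1+v\|=\eps+2t.
\]
Thus $t\le1/4$, $\|v-1\|\le0.26$ and $\int|f|v\ge1/3-0.26$. Cauchy--Schwarz for the nonnegative form $\fa-\lambda_1(\cdot,\cdot)$ gives
\[
\Bigl|(\pi^2j-\lambda_1)(v,f)+\int|f|v\Bigr|\le\sqrt{12j\eps}\le0.011.
\]
It follows that
\begin{equation}\label{eq:correlation}
|(v,f)|\ge\frac1{200j}.
\end{equation}

Let $m_0:=\lfloor d^{j/4}\rfloor$. The networks in the statement are described by $m_0(d+2)$ parameters bounded by $e^{m_0d}$. Rounding these parameters, we cover them by at most $\exp(C(\sigma,j)m_0^2d^2)$ balls of $L^2$ with radius $1/(400j)$ and centers of norm one. For each center $v_0$, Hoeffding's inequality gives
\[
\mathbb P\Bigl(|(v_0,f)|\ge\frac1{400j}\Bigr)\le2\exp\Bigl(-\frac1{2(400j)^2}\binom dj\Bigr).
\]
Since $m_0^2d^2\le d^{3j/4}$, a union bound shows that, with probability tending to one, none of these networks satisfies \eqref{eq:correlation}. Some choice of signs therefore gives the required potential.
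\end{proof}

\subsection{Molecules}

\begin{proof}[Proof of Corollary~\ref{cor:molecules}]
Hypothesis~\ref{hyp}(i) follows from Hardy's inequality and the local integrability of $|x|^{-2}$ in $\R^3$. Condition (ii) holds because $e^{-|x|^2/2}/\sqrt{\pd(x)}$ decays faster than every polynomial. It remains to check that the features span a dense subspace.

If $\Lambda\in H^{-1}(\R^d)$ annihilates all the functions $e^{-|x|^2/2}\cos(w\cdot x+b)$, then the Fourier transform of $e^{-|x|^2/2}\Lambda$ vanishes, so $\Lambda=0$. Antisymmetrization is a bounded map from $H^1$ onto $V$, which settles the case $\sigma=\cos$. For compactly supported $\sigma$, the identity
\begin{equation}\label{eq:fourier}
\int_\R\sigma(t+b)e^{-i\xi b}\,db=\widehat\sigma(\xi)e^{i\xi t},
\end{equation}
used at some $\xi\ne0$ with $\widehat\sigma(\xi)\ne0$, shows that the closed span of \eqref{eq:antisym} contains the cosine features.
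\end{proof}

\section{Proof of ground-state selection}\label{sec:flow}

We now work in the setting of Theorem~\ref{th:flow}. Constants may depend on $d$, $\sigma$, $W$ and the number $R$ below. We show that an infinite-width equation converges to the ground state almost surely, and then compare it with \eqref{eq:flow}.

\subsection{The limit equation}

Embed $L^2(\Omega)$ in the dual $V'$, write $\langle\cdot,\cdot\rangle$ for the duality, and let $H:V\to V'$ be the operator of $\fa$. Define a compact symmetric operator $\Ker:V'\to V$ by
\[
\langle p,\Ker p\rangle:=\mathbb E\,\bigl|\nabla_\omega\langle p,\varphi_\omega\rangle\bigr|^2,\qquad\omega\text{ uniform on }B.
\]
The zeros of $\widehat\sigma$ are isolated. By \eqref{eq:fourier}, the closed span of the features thus contains all plane waves, and it equals $V$. Since the features vanish on $\partial B$, it follows that $\langle p,\Ker p\rangle>0$ for $p\ne0$. By weak compactness, $\langle u,\Ker u\rangle$ has a positive lower bound on each set
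\[
\Sigma_R:=\{u\in V:\ \|u\|\ge1/R,\ \|u\|_V\le R\}.
\]
The limit equation is
\begin{equation}\label{eq:limit}
\dot u=-\Ker_uHu,\qquad\Ker_up:=\Ker p-\frac{\langle p,\Ker u\rangle}{\langle u,\Ker u\rangle}\Ker u.
\end{equation}
The operator $\Ker_u$ is symmetric and nonnegative, satisfies $\Ker_uu=0$, and is Lipschitz in $u$ on $\Sigma_R$. So \eqref{eq:limit} preserves $\|u\|$ and decreases $\Ray(u)$. It defines maps $\Phi_t$, $t\ge0$, on $V\setminus\{0\}$. These are smooth, homogeneous of degree one, and have invertible derivatives.

\begin{lemma}[Convergence to an eigenspace]\label{lem:eigen}
For every solution of \eqref{eq:limit}, there is an eigenvalue $\lambda$ such that $\Ray(u_t)\to\lambda$ and $\operatorname{dist}_V(u_t,\ker(H-\lambda))\to0$.
\end{lemma}

\begin{proof}
Write $\dot u_t=-\Ker p_t$, where $p_t=(H-\varsigma_t)u_t$ and $\varsigma_t=\langle Hu_t,\Ker u_t\rangle/\langle u_t,\Ker u_t\rangle$. The function $\langle p_t,\Ker p_t\rangle=-\frac12\frac d{dt}\fa(u_t,u_t)$ is integrable and Lipschitz, so it tends to zero. As $p_t$ is bounded, it tends weakly to zero. By compactness of $V\subset L^2$, every accumulation point of $\varsigma_t$ is an eigenvalue. The spectrum is discrete and $\varsigma_t$ is bounded and continuous, so $\varsigma_t$ converges to an eigenvalue $\lambda$. All weak accumulation points of $u_t$ lie in $\ker(H-\lambda)$.

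Set $z_t:=\int_0^tp_s\,ds$, so that $\Ker z_t=u_0-u_t$. Then
\[
\frac d{dt}\langle z_t,\Ker z_t\rangle=2\langle p_t,u_0-u_t\rangle=-2\bigl(\Ray(u_t)-\lambda\bigr)\|u_0\|^2+o(1).
\]
Since $\langle z_t,\Ker z_t\rangle\ge0$, we must have $\lim\Ray(u_t)\le\lambda$. No energy is therefore lost in the weak limits, and they are strong limits in $V$.
\end{proof}

\subsection{Escape from excited states}

Let $U$ be the centered Gaussian element of $V$ with $\mathbb E\langle p,U\rangle^2=\mathbb E\langle p,\varphi_\omega\rangle^2$. It is nondegenerate, so its Cameron--Martin space is dense in $V$.

\begin{proposition}\label{prop:selection}
Almost surely, $\Ray(\Phi_t(U))\to\lambda_1$.
\end{proposition}

\begin{proof}
Fix $R$ and an eigenvalue $\lambda>\lambda_1$, with eigenspace $\mathcal N$. Set
\[
\fq(v):=\langle(H-\lambda)v,v\rangle,\qquad X(u,v):=\langle(H-\lambda)v,\Ker_u(H-\lambda)v\rangle^{1/2},
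\]
and $\Sigma_{R,\delta}:=\{u\in\Sigma_R:\operatorname{dist}_V(u,\mathcal N)\le\delta\}$.

\medskip
\noindent\emph{Step 1: coercivity.}
We claim that, for some $c,\delta>0$,
\begin{equation}\label{eq:cone}
X(u,v)^2\ge c\,|\fq(v)|\qquad\text{whenever }u\in\Sigma_{R,\delta}\text{ and }\fq(v)<0.
\end{equation}
Neither side changes when an element of $\mathcal N$ is added to $v$. We may therefore take $v\perp\mathcal N$ in $L^2$ and $\|v\|=1$. Such $v$ are bounded in $V$. If the claim failed, compactness would give $u\in\mathcal N\setminus\{0\}$ and $v\perp\mathcal N$ with $\|v\|=1$ and $X(u,v)=0$. By the equality case of Cauchy--Schwarz, $(H-\lambda)v$ would be a multiple of $u$. Pairing with $u$ shows that this multiple is zero. Then $v\in\mathcal N$, a contradiction.

\medskip
\noindent\emph{Step 2: an unstable cone.}
Let $Z$ be the closed set of points whose forward trajectory stays in $\Sigma_{R,\delta}$. The difference $v=u-\tilde u$ of two such trajectories satisfies
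\[
\dot v=-\Ker_u(H-\lambda)v-(\Ker_u-\Ker_{\tilde u})(H-\lambda)\tilde u.
\]
The two terms have $V$-norm at most $CX$ and $C\delta\|v\|_V$ respectively, where $X=X(u,v)$. For $0<\eta\le1$, let $\fq_\eta(v):=\fq(v)+\eta\|v\|_V^2$. Then
\[
\frac d{dt}\fq_\eta(v)\le-2X^2+C\eta X\|v\|_V+C\delta\|v\|_V^2\le-X^2+C(\eta^2+\delta)\|v\|_V^2.
\]
Choose $\eta$, and then reduce $\delta$, so that $C(\eta^2+\delta)\le c\eta$ and the open cone $\mathcal C:=\{\fq_\eta<0\}$ contains a ground state. While $v\in\mathcal C$, inequality \eqref{eq:cone} gives $\frac d{dt}\fq_\eta(v)\le c\,\fq_\eta(v)$. So if $v$ started in $\mathcal C$, then $\fq_\eta(v)$ would tend to $-\infty$. This is impossible because $v$ is bounded. Hence no two points of $Z$ differ by an element of $\mathcal C$.

\medskip
\noindent\emph{Step 3: null sets.}
Let $t\ge0$ and $u\in\Phi_t^{-1}(Z)$. Choose a Cameron--Martin vector $v$ with $\Phi_t'(u)v\in\mathcal C$. On a small ball $\mathcal B$ around $u$, the vector $\Phi_t'(\cdot)v$ stays in a ball contained in $\mathcal C$. Two distinct points of $\mathcal B$ on a line parallel to $v$ therefore have images that differ by an element of $\mathcal C$. Each such line thus meets $\mathcal B\cap\Phi_t^{-1}(Z)$ at most once.

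The conditional laws of $U$ on these lines are nondegenerate Gaussians, so this set has probability zero. By separability, $\mathbb P(\Phi_t(U)\in Z)=0$. Take the union over all eigenvalues $\lambda>\lambda_1$ and all integers $R$ and $t$. Lemma~\ref{lem:eigen} then gives the result.
\end{proof}

\subsection{Return to finite width}

\begin{proof}[Proof of Theorem~\ref{th:flow}]
Set $U_m:=m^{-1/2}\sum_ig_i\varphi_{\omega_i(0)}$ and $\nu:=\|U_m\|$. By the central limit theorem in $V$, $U_m$ converges in law to $U$. For large $m$ we may therefore assume $U_m\in\Sigma_R$, outside an event whose probability is small when $R$ is large. We have $a_i(0)=\sqrt m\,g_i/\nu$ and $u_0^m=U_m/\nu$.

Introduce $\alpha_i:=\nu a_i/\sqrt m$ and the time $s:=mt/\nu^2$. Then \eqref{eq:flow} becomes
\[
\frac{d\alpha_i}{ds}=-\frac{\nu^3}{m^{3/2}}\psi(\omega_i),\qquad
\frac{d\omega_i}{ds}=-\frac{\nu\alpha_i}{\sqrt m}\nabla_\omega\psi(\omega_i).
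\]
The function $u(s):=u^m_{\nu^2s/m}$ solves \eqref{eq:limit} with $\Ker$ replaced by the operator $\Ker^m(s)$ given by
\[
\langle p,\Ker^m(s)p\rangle=\frac1m\sum_i\Bigl(\alpha_i^2\bigl|\nabla_\omega\langle p,\varphi_{\omega_i}\rangle\bigr|^2+\frac{\nu^2}m\langle p,\varphi_{\omega_i}\rangle^2\Bigr).
\]
In particular its energy is nonincreasing, and it stays in some $\Sigma_{R'}$ with $R'$ independent of $m$. By the law of large numbers for Hilbert--Schmidt operators, $\Ker^m(0)\to\Ker$ in norm, in probability.

Fix $s_1>0$. As long as $s\le s_1$ and $\Ker^m(s)$ is close enough to $\Ker$, the quantity $\langle u,\Ker^mu\rangle$ is bounded below. The multiplier and the $C^1$ norm of $\psi$ are then bounded. So $(\alpha_i,\omega_i)$ moves by at most $C(s_1)m^{-1/2}(1+|g_i|)$, and
\[
\|\Ker^m(s)-\Ker^m(0)\|_{V'\to V}\le C(s_1)\,m^{-3/2}\sum_i(1+|g_i|)^3.
\]
The right-hand side tends to zero in probability. By continuation, $\Ker^m\to\Ker$ uniformly on $[0,s_1]$, in probability. Gronwall's lemma gives $\|u(s_1)-\Phi_{s_1}(U_m/\nu)\|_V\to0$ in probability.

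By homogeneity, $\Ray(u(s_1))$ thus converges in law to $\Ray(\Phi_{s_1}(U))$. Since the energy is nonincreasing, for every $\eps>0$,
\[
\limsup_{m\to\infty}\mathbb P\Bigl(\lim_{t\to\infty}\Ray(u_t^m)\ge\lambda_1+\eps\Bigr)\le\mathbb P\bigl(\Ray(\Phi_{s_1}(U))\ge\lambda_1+\eps\bigr).
\]
By Proposition~\ref{prop:selection}, the right-hand side tends to zero as $s_1\to\infty$.
\end{proof}

\section{Conclusion and perspectives}

Excited states do not prevent a wide, randomly initialized two-layer network from reaching the ground state. The cost of training is polynomial in the accuracy and in the kernel norm of a good trial function. For bounded potentials on the cube, this gives the optimal dependence on the dimension, up to a constant factor in the exponent. For molecules it gives convergence, but our bounds are not polynomial in the number of electrons.

The analysis has three main limitations. First, all the convergence results use centered initial output weights. The network then stays close to its linearization until the energy is nearly optimal, so the results do not describe feature learning. Second, the exponents in Theorem~\ref{th:main} are large, and we have not tried to optimize them. Third, the samples come from a fixed density, as in \cite{DE}, whereas variational Monte Carlo samples from $|u_\theta|^2$.

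After Lemma~\ref{lem:good}, the proof of Theorem~\ref{th:main} uses the architecture only through (G1)--(G3). Verifying these properties for deep wave functions is a natural next step. It would also be of interest to find an analogue of \eqref{eq:square} for stochastic reconfiguration.

\end{document}
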